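\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Local charge and ill-posedness for 1d Maxwell-Dirac]{A short proof of sharp ill-posedness for the one-dimensional Maxwell-Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Selberg and Tesfahun showed that the Maxwell-Dirac system on the line is well posed for spinor data in $L^2$, but neither in $H^s$, $s<0$, nor in $L^p$, $1 \le p < 2$. We give a short proof. The ill-posedness follows from a single inequality, which bounds the local charge by a linear functional of the scalar potential. No explicit solution or pointwise estimate is needed, and the mass plays no role. The argument covers every approximating sequence and every spinor datum that is not locally square integrable.
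\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Maxwell-Dirac system on $\R^{1+1}$,
\begin{subequations}\label{MD}
\begin{align}
  (-i\gamma^\mu \partial_\mu + M) \psi &= A_\mu \gamma^\mu \psi,
  \\
  \square A_\mu &= - \overline{\psi} \gamma_\mu \psi,
\end{align}
\end{subequations}
and its Cauchy problem with data
\begin{equation}\label{Data}
  (\psi, A_\mu, \partial_t A_\mu)\vert_{t=0} = (\psi_0, a_\mu, b_\mu).
\end{equation}
The spinor $\psi = (u,v)^\intercal$ takes values in $\C^2$, while the potentials $A_0, A_1$ and the constant mass $M$ are real. We use coordinates $(x^0,x^1)=(t,x)$ and the metric $\mathrm{diag}(1,-1)$, and we set $\square = \partial_t^2-\partial_x^2$, $\overline\psi = \psi^*\gamma^0$ and
\[
  \gamma^0 = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix},
  \qquad
  \gamma^1 = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix},
  \qquad
  \alpha = \gamma^0\gamma^1 = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}.
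\]
As in \cite{ST2019}, the Lorenz gauge condition and the Gauss law, which amount to constraints on the data, are not imposed.

The features of the system that matter here involve the charge density $\rho = \abs{u}^2+\abs{v}^2$ and the current $j = \abs{u}^2-\abs{v}^2$. They are
\begin{equation}\label{Three}
  \partial_t \rho + \partial_x j = 0,
  \qquad
  \abs{j} \le \rho,
  \qquad
  \square A_0 = -\rho.
\end{equation}
The first two say that charge is conserved and moves with speed at most one. The third says that $\rho$, though quadratic in $\psi$, is linear in $A_0$, and therefore passes to distributional limits.

Let us recall what is known. Global solutions with $H^1$ spinor data go back to Chadam \cite{Chadam1973}, and Okamoto \cite{Okamoto2013} obtained local well-posedness for $\psi_0 \in H^s$, $s>0$. Global solutions with $\psi_0 \in L^2$ were constructed, under various hypotheses, by Bachelot \cite{Bachelot2006}, Huh \cite{Huh2010}, You and Zhang \cite{YZ} and Selberg \cite{Selberg2018}. Selberg and Tesfahun \cite{ST2019} proved well-posedness at this regularity together with ill-posedness below it, and in \cite{ST2020} they extended the ill-posedness to two and three space dimensions. We reprove the results of \cite{ST2019}, beginning with the positive one.

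\begin{definition}
We denote by $Y$ the Banach space of $f \in L^\infty(\R)$ with $f' \in L^1(\R)$, normed by $\norm{f}_{L^\infty} + \norm{f'}_{L^1}$.
\end{definition}

\begin{theorem}\label{Thm1}
Let $X_0 = L^2 \times Y \times L^1$ and $T>0$. For each $U_0 = (\psi_0,a_\mu,b_\mu) \in X_0$ there is exactly one solution of \eqref{MD}, \eqref{Data} with
\[
  U = (\psi,A_\mu,\partial_t A_\mu) \in C([-T,T];X_0).
\]
In this space $U$ depends smoothly on $U_0$ and is a limit of smooth solutions. The charge $\norm{\psi(t)}_{L^2}^2$ is constant. If $\partial_x^k U_0 \in X_0$ for $k \le n$, then $\partial_t^l \partial_x^k U \in C([-T,T];X_0)$ for $k+l \le n$.
\end{theorem}

The main result is the negative one. To state it precisely we fix a notion of solution, which we make very weak. Put $\Omega_T = (0,T) \times (-T,T)$. Every neighbourhood of the origin contains such a set.

\begin{definition}\label{Def}
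A \emph{charge solution} in $\Omega_T$ is a pair $(\psi,A_\mu)$ such that $\psi \in C([0,T);L^2(-T,T))$, the functions $A_\mu$ and $A_\mu\gamma^\mu\psi$ belong to $L^1_\loc(\Omega_T)$, and \eqref{MD} holds in $\mathcal D'(\Omega_T)$. A \emph{limit solution with spinor datum $\psi_0$} is a limit $(\psi,A_\mu)$ in $\mathcal D'(\Omega_T)$ of charge solutions $(\psi^n,A^n_\mu)$, for which at least one of the following holds:
\begin{itemize}
\item[(a)] $\psi^n(0) \to \psi_0$ in $\mathcal D'(-T,T)$;
\item[(b)] $\psi \in C([0,T);\mathcal D'(-T,T))$ and $\psi(0)=\psi_0$.
\end{itemize}
\end{definition}

Well-posedness in a data space is understood to include the following minimal continuity property, whose failure is what is shown in \cite{ST2019,ST2020}: if data from $X_0$ converge in that space, then their solutions converge in $\mathcal D'(\Omega_T)$ for some $T>0$.

The counterexample of \cite{ST2019} is
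\begin{equation}\label{Bad}
  \psi_0(x) = \chi_{[-1,1]}(x) \, \abs{x}^{-1/2} \begin{pmatrix} 1 \\ 1 \end{pmatrix}.
\end{equation}
This function is not square integrable in any neighbourhood of $0$. It lies in $L^p$ for $1 \le p<2$, and hence in $H^s$ for all $s<0$, because $L^p \subset H^s$ for $s < 1/2-1/p$ by the Hausdorff-Young and H\"older inequalities.

\begin{theorem}\label{Thm2}
Let $M \in \R$. If there is a limit solution in $\Omega_T$ with spinor datum $\psi_0$, then $\psi_0$ is square integrable on $(-T/4,T/4)$.

In particular, for the datum \eqref{Bad}, with $a_\mu=b_\mu=0$ or with any other data for the potentials, no local solution near the origin is a distributional limit of charge solutions. For arbitrary spaces $D_0, D_1 \subset \mathcal D'(\R)$, the problem \eqref{MD}, \eqref{Data} is ill posed in
\[
  H^s \times D_0 \times D_1 \quad (s<0)
  \qquad \text{and in} \qquad
  L^p \times D_0 \times D_1 \quad (1 \le p<2).
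\]
\end{theorem}

The proof consists in observing that \eqref{Three} implies
\[
  \delta \int_{-\delta}^{\delta} \abs{\psi(0,x)}^2 \, dx
  \le \iint \rho \, \theta \, dx \, dt
  = - \iint A_0 \, \square\theta \, dx \, dt
\]
for $\delta = T/4$ and a fixed test function $\theta \in C_c^\infty(\Omega_T)$. The right side stays bounded along any sequence that converges in $\mathcal D'(\Omega_T)$.

\begin{remark}
The idea that infinite charge makes the potential diverge is due to Selberg and Tesfahun. In \cite{ST2019} they choose a particular regularisation of \eqref{Bad}, integrate the massless system explicitly and compute a logarithmically divergent integral. For $M \neq 0$ they then prove a pointwise upper bound on the spinor by Gr\"onwall's inequality, and deduce from it a pointwise lower bound for short times. The proof in \cite{ST2020} also rests on such a lower bound. All these steps are omitted here. The outcome is also stronger, since the datum and the approximating sequence are arbitrary, and the latter may or may not satisfy the constraints.
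\end{remark}

\begin{remark}
The ingredients are classical. For regular solutions, the local charge inequality (Lemma \ref{Lem} below) can be found in \cite[Lemma 3.2]{YZ} and \cite[Section 2]{Selberg2018}. Pairing an equation whose source has a sign with a cut-off is the test function method of non-existence theory; see \cite{MP2001}. Two related observations are that the Gauss constraint at $t=0$ is itself ill posed below the charge \cite[Theorem 3]{ST2020}, and that in three dimensions the initial charge bounds the retarded potential from below \cite[Proposition 2.1]{CL2026}. The second was made by Cho and Lee in their work on non-scattering.
\end{remark}

Theorem \ref{Thm1} is proved in Section \ref{WP} and Theorem \ref{Thm2} in Section \ref{IP}. A reader interested only in non-existence can go directly from Lemma \ref{Lem} to Section \ref{IP}.

\section{Well-posedness in the charge class for systems of Maxwell-Dirac type}\label{WP}

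As in \cite{ST2019}, we treat at the same time all systems
\begin{subequations}\label{Gen}
\begin{align}
  \label{GenA}
  (\partial_t + \alpha\partial_x)\psi &= iH\psi,
  \qquad H = H(V) = \sum_{k=1}^N V_k B_k - M\gamma^0,
  \\
  \label{GenB}
  (\square + m^2) V_k &= \psi^* C_k \psi \qquad (k=1,\dots,N),
\end{align}
\end{subequations}
where $V$ is $\R^N$-valued, $m \in \R$, and $B_k, C_k$ are fixed hermitian $2 \times 2$ matrices. Multiplying the Dirac equation in \eqref{MD} by $i\gamma^0$, one sees that \eqref{MD} is the case
\[
  m=0, \qquad V=(A_0,A_1), \qquad (B_1,B_2) = (\Id,\alpha), \qquad (C_1,C_2) = (-\Id,\alpha).
\]
The choice $N=1$, $B_1=C_1=\gamma^0$ gives the Dirac-Klein-Gordon system.

\begin{theorem}\label{Thm3}
For $m=0$, Theorem \ref{Thm1} holds for \eqref{Gen}, with $U=(\psi,V,\partial_t V)$. For every $m$, it holds with $X_0$ replaced by $X_{0,\loc} = L^2_\loc \times Y_\loc \times L^1_\loc$, the charge being allowed to be infinite.
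\end{theorem}

The spaces and the product estimates are those of \cite{ST2019}. We shorten the argument by counting both mass terms as part of the nonlinearity. This removes the Klein-Gordon kernel and the linear theory of the massive Dirac equation, and leaves an ordinary differential equation in a Banach space.

\subsection{Preliminaries}

\subsubsection{The local charge inequality}

In the following lemma $H$ is any measurable function of $(t,x)$ with values in the hermitian matrices. For \eqref{MD}, its off-diagonal entry is $H_{12}=-M$.

\begin{lemma}\label{Lem}
Let $J$ be an interval and $0<R\le\infty$. Suppose that $\psi \in C(J;L^2(-R,R))$ satisfies $(\partial_t + \alpha\partial_x)\psi = iH\psi$ in the interior of $J \times (-R,R)$, where $H\psi$ is locally integrable and $H_{12}$ is bounded. Then
\begin{equation}\label{Local}
  \int_{\abs{x}<r} \abs{\psi(s,x)}^2 \, dx
  \le
  \int_{\abs{x}<r+\abs{t-s}} \abs{\psi(t,x)}^2 \, dx
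\end{equation}
whenever $s,t \in J$, $r>0$ and $r+\abs{t-s}<R$.
\end{lemma}

\begin{proof}
Since $(\partial_t+\partial_x)u$ and $(\partial_t-\partial_x)v$ are locally integrable, $u$ and $v$ have representatives that are locally absolutely continuous on almost all of their respective characteristics. The product rule along these lines gives
\[
  (\partial_t+\partial_x)\abs{u}^2 = -2\im(H_{12}u^* v),
  \qquad
  (\partial_t-\partial_x)\abs{v}^2 = 2\im(H_{12}u^* v).
\]
The right sides are locally integrable, so the identities hold in $\mathcal D'$. Their sum is $\partial_t\rho+\partial_x j=0$.

Reversing time only changes the sign of $j$ in this equation, so we may assume $s<t$. For small $\varepsilon>0$, let $\zeta$ be smooth and non-increasing, with $\zeta=1$ on $(-\infty,r]$ and $\zeta=0$ on $[r+\varepsilon,\infty)$. For $s \le \tau \le t$, the weight $w(\tau,x) = \zeta(\abs{x}-\tau+s)$ is smooth and satisfies $\partial_\tau w = \abs{\partial_x w}$. As $\abs{j} \le \rho$, we get
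\[
  \frac{d}{d\tau} \int \rho w \, dx = \int ( \rho \, \partial_\tau w + j \, \partial_x w ) \, dx \ge 0
  \quad \text{in $\mathcal D'(s,t)$}.
\]
The continuous function $\int \rho w \, dx$ is thus non-decreasing on $[s,t]$. Compare its values at the endpoints and let $\varepsilon \to 0$.
\end{proof}

\subsubsection{The free evolution}

Set $X=X_0$ if $m=0$, and $X = L^2 \times (Y \cap L^1) \times L^1$ if $m \neq 0$. We regard $X$ as a real Banach space. The equations $(\partial_t+\alpha\partial_x)\psi=0$, $\square\phi=0$ with data $U_0=((u_0,v_0),f,g)$ are solved by
\[
  S(t)U_0 = \bigl( (u_0(\cdot-t),v_0(\cdot+t)), \, \phi(t), \, \partial_t\phi(t) \bigr),
\]
where
\begin{equation}\label{Free}
\begin{aligned}
  \phi(t,x) &= \frac{f(x+t)+f(x-t)}{2} + \frac12 \int_{x-t}^{x+t} g(y) \, dy,
  \\
  (\partial_t \pm \partial_x)\phi(t,x) &= (g \pm f')(x \pm t).
\end{aligned}
\end{equation}
Translation is continuous in $L^1$ and $L^2$, and $\int_{x-t}^{x+t} (\abs{f'}+\abs{g}) \, dy \to 0$ uniformly in $x$ as $t \to 0$. Hence both $S(t)$ and the translations $\tau_h U_0 = U_0(\cdot+h)$ are strongly continuous groups of bounded operators on $X$.

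\subsection{Proof of Theorem \ref{Thm3}}

For $U=(\psi,V,W)$, put
\[
  P(U) = \bigl( iH(V)\psi, \; 0, \; (\psi^*C_k\psi - m^2V_k)_{k=1}^N \bigr).
\]
By H\"older's inequality ($L^\infty \cdot L^2 \subset L^2$ and $L^2 \cdot L^2 \subset L^1$), $P \colon X \to X$ is a continuous polynomial of degree at most two. By Duhamel's formula for the transport and wave equations, the Cauchy problem for \eqref{Gen} is equivalent to
\begin{equation}\label{Duhamel}
  U(t) = S(t)U_0 + \int_0^t S(t-s)P(U(s)) \, ds,
\end{equation}
whether $U$ is continuous into $X$ or into $X_{0,\loc}$. Steps 1 and 2 take place in $X$ and already prove Theorem \ref{Thm1}.

\subsubsection{Step 1: Global existence and uniqueness}

We use Picard's theorem in the form given by Segal \cite{Segal1963}; see \cite[Chapter 6, Theorem 1.4]{Pazy1983}. It states that if $S$ is a strongly continuous group and $P$ is Lipschitz on bounded sets, then \eqref{Duhamel} has a unique maximal continuous solution, whose norm tends to infinity at any finite endpoint of its interval of existence.

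Letting $r \to \infty$ in \eqref{Local}, and exchanging $s$ and $t$, we find $\norm{\psi(t)}_{L^2} = \norm{\psi_0}_{L^2}$. The last two components of \eqref{Duhamel} then show that $e(t) = \norm{(0,V,W)(t)}_X$ satisfies
\[
  e(t) \le C_T \Bigl( e(0) + \norm{\psi_0}_{L^2}^2 + m^2 \Bigl\vert \int_0^t e(s) \, ds \Bigr\vert \Bigr)
\]
for $\abs{t} \le T$, as long as the solution exists. So $e$ is bounded on bounded intervals (by Gr\"onwall's inequality if $m \neq 0$), and the solution is global.

\subsubsection{Step 2: Dependence on the data and higher regularity}

Equation \eqref{Duhamel} is polynomial in $(U_0,U) \in X \times C([-T,T];X)$. Its linearisation in $U$ is $\Id-K$, where $KZ(t) = \int_0^t S(t-s)P'(U(s))Z(s) \, ds$. This is invertible, since $\norm{K^n} \le (CT)^n/n!$. By the implicit function theorem and uniqueness, the map $U_0 \mapsto U$ is smooth.

Let $X^n$ consist of the $U_0$ with $\partial_x^k U_0 \in X$ for $k \le n$. For such data, $h \mapsto \tau_h U_0$ is a $C^n$ curve in $X$. The solution map is smooth and commutes with translations, so $h \mapsto \tau_h U$ is a $C^n$ curve in $C([-T,T];X)$. Thus $U \in C([-T,T];X^n)$. For the time derivatives we use the equation
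\[
  \partial_t U = (-\alpha\partial_x\psi, \, W, \, \partial_x^2 V) + P(U).
\]
By the Leibniz rule and the embedding $W^{1,1}(\R) \subset Y$, its right side is a continuous polynomial from $X^{k+1}$ to $X^k$ for each $k$. Induction on $l$ gives $U \in C^l([-T,T];X^{n-l})$ for $l \le n$. Finally, the mollifications of any $U_0 \in X$ belong to every $X^n$ and converge to $U_0$ in $X$, so $U$ is a limit of smooth solutions.

\subsubsection{Step 3: Local data}

Write $\norm{\cdot}_r$ for the $X_0$ norm taken over $(-r,r)$. The formulas for $S$ and $P$ give
\begin{align*}
  \norm{S(t)U}_r &\le C\norm{U}_{r+\abs{t}},
  \\
  \norm{P(U)-P(\widetilde U)}_r &\le C \bigl( 1+r+\norm{U}_r+\norm{\widetilde U}_r \bigr) \norm{U-\widetilde U}_r.
\end{align*}
Let $U, \widetilde U \in C([-T,T];X_{0,\loc})$ be solutions and let $R>T$. By \eqref{Duhamel}, the function $d(t) = \norm{U(t)-\widetilde U(t)}_{R-\abs{t}}$ satisfies $d(t) \le Cd(0) + C' \abs{\int_0^t d(s) \, ds}$. By Gr\"onwall's inequality, the data on $(-R,R)$ therefore determine the solution where $\abs{x}+\abs{t}<R$. In particular, solutions are unique.

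Now choose real cut-offs $\eta_R \in C_c^\infty(\R)$ equal to $1$ on $(-R,R)$. The linear map $U_0 \mapsto \eta_R U_0$ is continuous from $X_{0,\loc}$ to $X$ and preserves higher regularity. By the previous paragraph, the solutions with data $\eta_R U_0$, restricted to $\abs{x}+\abs{t}<R$, fit together to a solution with data $U_0$. It inherits the properties from Step 2 on each compact set. It also inherits \eqref{Local}, and with it the conservation of charge. \qed

\section{Ill-posedness below the charge}\label{IP}

\subsection{Proof of Theorem \ref{Thm2}}

Let $\delta=T/4$. Fix a non-negative $\theta \in C_c^\infty(\Omega_T)$ equal to $1$ on the rectangle $[\delta,2\delta] \times [-3\delta,3\delta]$. For any charge solution in $\Omega_T$, Lemma \ref{Lem} gives
\[
  \int_{-\delta}^{\delta} \abs{\psi(s,x)}^2 \, dx
  \le \int_{-3\delta}^{3\delta} \abs{\psi(t,x)}^2 \, dx
  \qquad (0 \le s \le \delta \le t \le 2\delta).
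\]
Integrating in $t$ and using $\square A_0 = -\abs{\psi}^2$, we obtain
\begin{equation}\label{Key}
  \delta \int_{-\delta}^{\delta} \abs{\psi(s,x)}^2 \, dx
  \le \iint \abs{\psi}^2 \theta \, dx \, dt
  = - \iint A_0 \, \square\theta \, dx \, dt
  \qquad (0 \le s \le \delta).
\end{equation}

Now let $(\psi^n,A_\mu^n) \to (\psi,A_\mu)$ as in Definition \ref{Def}. The numbers $\iint A_0^n \, \square\theta$ converge, so they are bounded. By \eqref{Key} there is a constant $C$ such that
\[
  \abs{\langle \psi^n(s),\varphi \rangle} \le C \norm{\varphi}_{L^2}
\]
for all $n$, all $s \in [0,\delta]$ and all $\varphi \in C_c^\infty((-\delta,\delta);\C^2)$. In case (a), take $s=0$ and let $n \to \infty$. In case (b), the continuous function $\langle \psi(\cdot),\varphi \rangle$ is the limit of $\langle \psi^n(\cdot),\varphi \rangle$ in $\mathcal D'(0,\delta)$, so it obeys the same bound, and we let $s \to 0$. In both cases $\abs{\langle \psi_0,\varphi \rangle} \le C\norm{\varphi}_{L^2}$, that is, $\psi_0 \in L^2(-\delta,\delta)$.

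It follows that the datum \eqref{Bad} has no limit solution, for any $T>0$. To deduce ill-posedness, choose $\psi_0^n \in C_c^\infty(\R)$ tending to this datum in $H^s$ or in $L^p$. The data $(\psi_0^n,0,0)$ converge in the data space, whatever $D_0$ and $D_1$ are. If their solutions converged in some $\mathcal D'(\Omega_T)$, we would have a limit solution of type (a), which is impossible. \qed

\subsection{Further remarks}

The following two consequences of the method are not needed for the theorems above.

\begin{remark}
In \cite{ST2019}, the divergence of the potential is located in the cone $t>\abs{x}$. This too follows from Lemma \ref{Lem}. Consider a solution from Theorem \ref{Thm1} with $a_0=b_0=0$, and put $\delta = (t-\abs{x})/3 > 0$. For $0 \le s \le \delta$, the interval $\abs{y-x}<t-s$ contains the interval $\abs{y}<\delta+s$. Hence, by d'Alembert's formula and \eqref{Local},
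\[
  -A_0(t,x) = \frac12 \int_0^t \int_{\abs{y-x}<t-s} \abs{\psi(s,y)}^2 \, dy \, ds
  \ge \frac{\delta}{2} \int_{-\delta}^{\delta} \abs{\psi(0,y)}^2 \, dy.
\]
This is a one-dimensional counterpart of the bound in \cite{CL2026}. If $\abs{x}$ is replaced by $\varepsilon+\abs{x}$ in \eqref{Bad} and $\delta \le 1$, the right side equals $2\delta\log(1+\delta/\varepsilon)$. We thus recover the logarithmic rate of \cite{ST2019}, uniformly in the mass.
\end{remark}

\begin{remark}
Smooth solutions of the Maxwell-Dirac system in any space dimension satisfy $\partial_t\rho + \nabla \cdot j = 0$, $\abs{j} \le \rho$ and $\square A_0 = \pm\rho$, the sign depending on conventions. Nothing else was used to derive \eqref{Local} and \eqref{Key}, so both hold with balls in place of intervals and with the corresponding sign. Hence, if smooth spinor data converge to a distribution that is not square integrable near the origin, then smooth solutions with these data, defined on a common neighbourhood of the origin in $t \ge 0$, cannot converge in $\mathcal D'$. This also gives \cite[Theorem 1]{ST2020}, without the null form estimate and the bootstrap arguments used there.
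\end{remark}

\begin{thebibliography}{99}

\bibitem{Bachelot2006}
A.~Bachelot, \emph{Global Cauchy problem for semilinear hyperbolic systems with nonlocal interactions. Applications to Dirac equations}, J. Math. Pures Appl. \textbf{86} (2006), 201--236.

\bibitem{Chadam1973}
J.~M. Chadam, \emph{Global solutions of the Cauchy problem for the (classical) coupled Maxwell-Dirac equations in one space dimension}, J. Funct. Anal. \textbf{13} (1973), 173--184.

\bibitem{CL2026}
Y.~Cho and K.~Lee, \emph{The retarded interaction and non-scattering for 3D Maxwell-Dirac system}, arXiv:2611.17595 (2026).

\bibitem{Huh2010}
H.~Huh, \emph{Global charge solutions of Maxwell-Dirac equations in $\R^{1+1}$}, J. Phys. A \textbf{43} (2010), 445206.

\bibitem{MP2001}
E.~Mitidieri and S.~I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. \textbf{234} (2001).

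\bibitem{Okamoto2013}
M.~Okamoto, \emph{Well-posedness and ill-posedness of the Cauchy problem for the Maxwell-Dirac system in $1+1$ space time dimensions}, Adv. Differential Equations \textbf{18} (2013), 179--199.

\bibitem{Pazy1983}
A.~Pazy, \emph{Semigroups of linear operators and applications to partial differential equations}, Springer, New York, 1983.

\bibitem{Segal1963}
I.~Segal, \emph{Non-linear semi-groups}, Ann. of Math. (2) \textbf{78} (1963), 339--364.

\bibitem{Selberg2018}
S.~Selberg, \emph{Global existence in the critical space for the Thirring and Gross-Neveu models coupled with the electromagnetic field}, arXiv:1707.02719 (2017).

\bibitem{ST2019}
S.~Selberg and A.~Tesfahun, \emph{Sharp ill-posedness for the Maxwell-Dirac equations in one space dimension}, arXiv:1901.08409 (2019).

\bibitem{ST2020}
S.~Selberg and A.~Tesfahun, \emph{Ill-posedness for the Maxwell-Dirac system below charge in space dimension three and lower}, arXiv:2002.09717 (2020).

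\bibitem{YZ}
A.~You and Y.~Zhang, \emph{Global strong solution to Maxwell-Dirac equations in $1+1$ dimensions}, arXiv:1304.3790 (2013).

\end{thebibliography}

\end{document}
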